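\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\OG}{\mathrm{OG}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
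\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gr}{gr}

\title[Connectedness of the stack of Gorenstein curves]{The moduli stack of Gorenstein curves is connected but not closely connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the moduli stack of reduced Gorenstein $n$-pointed complex curves of genus $g\ge 2$ is connected, and that one of its irreducible components meets all the others. In every sufficiently large genus, however, it has an irreducible component containing no smoothable curve. Both results come from the Lagrangian subspace cut out by a canonical divisor. For the second, we build Gorenstein singularities around rigid configurations of roots of unity, show that the configuration constrains every Gorenstein limit of every deformation, and use intersection numbers on $\overline{\M}_{g,n}$ to show that smooth curves cannot account for all such configurations.
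\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bozlee proved that the stack $\U_{g,n}$ of reduced $n$-pointed curves of genus $g$ is connected \cite{Boz24}, and then that in characteristic zero it is \emph{closely connected}: every irreducible component contains a smoothable curve \cite{Boz26}. Both proofs pass through singularities that are not Gorenstein. They therefore leave both questions open for the substack $\G_{g,n}\subseteq \U_{g,n}$ of Gorenstein curves, which is reducible for $g=9$ and $g\geq 11$ by a theorem of Stevens \cite[Theorem 4.7]{Ste25}. We answer the two questions over $\CC$.

\begin{theorem}\label{thm:A} (= Theorem \ref{thm:connected})
Let $g\ge2$ and $n\ge0$. Some irreducible component of $\G_{g,n}$ meets every other one. In particular, $\G_{g,n}$ is connected. So is the dense open substack $\G^{\log}_{g,n}$ of curves with distinct smooth markings and ample log canonical bundle.
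\end{theorem}

\begin{theorem}\label{thm:B} (= Theorem \ref{thm:notclose})
For all sufficiently large $g$ and all $n\ge0$, the stack $\G_{g,n}$ has an irreducible component that contains no smoothable curve. The same holds for $\G^{\log}_{g,n}$.
\end{theorem}

The stack $\G^{\log}_{g,n}$ is the ambient stack in recent work on the Hassett--Keel program and on modular compactifications \cite{AHL26,GMP26,TV26}. By \cite{Boz26}, the closure in $\U_{g,n}$ of the component in Theorem \ref{thm:B} does contain smoothable curves. The theorem says that none of them is Gorenstein. Remark \ref{rmk:literature} discusses the related literature.

Our main tool is the following invariant, which we set up in Section \ref{sec:basic}.

\begin{definition}
Let $X$ be a Gorenstein curve and let $f\in H^0(\omega_X)$ vanish at exactly $2g-2$ distinct smooth points. We write $V(X,f)\subseteq\CC^{2g-2}$ for the space of values of the sections of $\omega_X$ at these points. In suitable trivializations it is a point of the variety $\OG$ of Lagrangian subspaces for the standard quadratic form.
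\end{definition}

\bigskip

In Section \ref{sec:cones} we degenerate the generic curve of any component of $\G_{g,n}$ to a union of $2g-2$ concurrent lines that depends only on $V(X,f)$. These curves are Gorenstein and form an irreducible family, which gives Theorem \ref{thm:A}.

\bigskip

Theorem \ref{thm:B} requires more than a non-smoothable singularity, since we must control all deformations of a curve together with all of their Gorenstein limits. In Section \ref{sec:additive} we construct a very small subset $S$ of a cyclic group $\ZZ/e$ of prime order which is made rigid by its three-term progressions. In Section \ref{sec:singularity} we use $S$ to attach a Gorenstein curve $X_\Gamma$ to each set $\Gamma$ of $e$th roots of unity of a certain size. Its singularity has no deformations of negative weight, and we deduce the following.

\begin{theorem} (cf.\ Theorem \ref{thm:persist})
There is an explicit closed subset $Y_\Gamma\subseteq\OG$ containing $V(X,f)$ whenever $X$ lies on an irreducible component of $\G_g$ through $X_\Gamma$.
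\end{theorem}

\bigskip

In Section \ref{sec:count} we turn to the closure $Z_g\subseteq \OG$ of the set of points $V(C,f)$ with $C$ smooth.

\begin{proposition} (= Proposition \ref{prop:hilbert})
The Hilbert function of $Z_g$ in the Pl\"ucker embedding is at most $(gD)^{O(g)}$ in degree $D\geq1$.
\end{proposition}

A counting argument modeled on that of Shoup and Smolensky \cite{SS97} then shows that $Z_g$ is too small to meet every $Y_\Gamma$, and Theorem \ref{thm:B} follows. The argument does not exhibit a specific $\Gamma$, and we make no attempt to estimate the least genus in which it applies.

\section{Basic theory}\label{sec:basic}

\subsection{The stack of Gorenstein curves}

All stacks are over $\CC$, and $g\ge2$. A \textbf{curve} is a connected, reduced, projective scheme of pure dimension one over an algebraically closed field $k\supseteq\CC$. We allow such fields so that generic points of stacks can be treated as curves.

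\begin{definition}
Let $\U_{g,n}$ be the algebraic stack, locally of finite type, of curves of arithmetic genus $g$ with $n$ arbitrary sections \cite[Appendix B]{Smy13}. Let $\G_{g,n}$ be the open substack of Gorenstein curves, and let $\V_{g,n}$ be the closure of $\M_{g,n}$ in $\G_{g,n}$. The points of $\V_{g,n}$ are the \textbf{smoothable} curves. We omit $n$ when it is zero.
\end{definition}

The forgetful map $\G_{g,n}\to\G_g$ is a fiber power of the universal curve, so it is flat, surjective and open.

\begin{lemma}\label{lem:nodes}
Every Gorenstein curve $X$ has a generization without nodes that lies on all the irreducible components of $\G_g$ through $X$.
\end{lemma}

\begin{proof}
The formal versal base of a reduced curve is formally smooth over the product of the versal bases of its singularities (see \cite[\S29]{Har10}), and the versal base of a node is smooth. Hence the locus on which the other singularities deform trivially is irreducible and lies on every component. At its generic point all nodes are smoothed.
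\end{proof}

\begin{lemma}\label{lem:free}
If $X$ is Gorenstein and has no nodes, then $X_1\cap X_2$ has length at least $2$ for all complementary nonempty subcurves $X_1,X_2$, and $\omega_X$ is globally generated.
\end{lemma}

\begin{proof}
If $X_1\cap X_2$ is a reduced point, the local ring there is $\OO=\OO_1\times_k\OO_2$, and
\[
\End(\mathfrak m)\supseteq \End(\mathfrak m_1)\times\End(\mathfrak m_2)\supseteq \OO_1\times\OO_2\supsetneq\OO .
\]
Since $\OO$ is Gorenstein, $\End(\mathfrak m)/\OO$ has length one. So $\End(\mathfrak m_i)=\OO_i$, both $\OO_i$ are regular, and the point is a node. This proves the first claim, which says that $X$ is numerically $2$-connected. The canonical system of a numerically $2$-connected Gorenstein curve other than $\PP^1$ is free \cite[Theorem 3.3]{CFHR99}.
\end{proof}

The next proof adapts Knudsen's stabilization construction \cite{Knu83}.

\begin{lemma}\label{lem:ample}
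If $X$ is the generic curve of an irreducible component of $\G_g$, then $\omega_X$ is ample and globally generated.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:nodes} and \ref{lem:free}, $X$ has no nodes and $\omega_X$ is globally generated. Suppose $\omega_X$ has degree zero on a component $Y$. Let $X'$ be the complementary subcurve and $Z=Y\cap X'$. Adjunction and Lemma \ref{lem:free} show that $Y\cong\PP^1$ and that $Z$ has length $2$. We will deform $X$ to a curve with fewer components, which is impossible for a generic curve.

Let $\bar X$ be obtained from $X'$ by pinching $Z$ to a point $p$, with local ring $(\OO,\mathfrak m)$. The contraction $c:X\to\bar X$ of $Y$ satisfies $Rc_*\OO_X=\OO_{\bar X}$, so $c_*\omega_X=\omega_{\bar X}$. A global section trivializes $\omega_X$ near $Y$, so $\bar X$ is Gorenstein.

Let $\OO'$ be the semilocal ring of $X'$ along $Z$. Choose an affine coordinate $v$ on $Y$ that is finite on $Z$, and $z\in\OO'$ with $z|_Z=v|_Z$. Then $X\times_{\bar X}\Spec \OO$ is the subscheme
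\begin{equation}\label{eq:bubble}
\{\,b(v-z)=0\ \text{ for all } b\in\mathfrak m\,\}\subseteq\PP^1_\OO .
\end{equation}
Indeed, the coordinate ring of the finite chart of \eqref{eq:bubble} is spanned by $\OO$ and $v,v^2,\dots$, so it maps isomorphically onto $\OO'\times_{\OO_Z}k[v]$. Near $v=\infty$ the equations force $\mathfrak m=0$ by Nakayama's lemma.

Choose an arc $\Spec k[[\pi]]\to\bar X$ centered at $p$ with smooth generic point, and let $I$ be the ideal of its graph in $\bar X_{k[[\pi]]}$ at $(p,0)$. We have $I/\pi I=\mathfrak m$ and $\Ext^1_\OO(\mathfrak m,\OO)=0$. Therefore $z\in\Hom(\mathfrak m,\OO)$ lifts to an element $\tilde z$ of the dual of $I$. This is a rational function which is regular off the arc, and it has a pole along the arc because $z\notin\OO$.

Modify $\bar X_{k[[\pi]]}$ at $(p,0)$ by taking the closure of the graph of $\tilde z$. The result is a flat family with generic fiber $\bar X$. Its special fiber is contained in $X$ by \eqref{eq:bubble}. It has pure dimension one and contains both $X'$ and the point $(p,\infty)$, so it equals $X$.
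\end{proof}

\subsection{The Lagrangian of a canonical divisor}

Let $\OG$ be the projective variety of isotropic subspaces of dimension $g-1$ in $k^{2g-2}$, for the form $\langle y,y'\rangle=\sum y_iy_i'$. It has two irreducible components, which are exchanged by changing the sign of one coordinate. We call a subset of $\OG$ \textbf{symmetric} if it is invariant under signed permutations of the coordinates.

\begin{definition}
A differential $f\in H^0(\omega_X)$ on a Gorenstein curve is \textbf{simple} if its zero scheme consists of $2g-2$ distinct smooth points $p_i$. Trivialize each fiber $\omega_X|_{p_i}$ so that $\Res_{p_i}(\alpha\alpha'/f)=\alpha(p_i)\alpha'(p_i)$, and let $V(X,f)$ be the image of the evaluation map $H^0(\omega_X)\to k^{2g-2}$.
\end{definition}

The evaluation map has kernel $kf$, and its image is isotropic by the residue theorem. Thus $V(X,f)\in\OG$ is well defined up to signed permutations. By Bertini's theorem, simple differentials exist whenever $\omega_X$ is globally generated.

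\begin{definition}
Let $Z_g\subseteq\OG$ be the smallest symmetric closed subset containing $V(C,f)$ for all smooth curves $C$ and all simple $f$.
\end{definition}

\begin{lemma}\label{lem:criterion}
Let $f$ be a simple differential on a complex Gorenstein curve $X$, and let $Y\subseteq\OG$ be symmetric and closed. Suppose that the geometric generic fiber of every deformation of $(X,f)$ over $\CC[[\pi]]$ has its Lagrangian in $Y$. Let $W$ be an irreducible component of $\G_g$ through $X$. Then $V(X',f')\in Y$ for all $X'\in W$ and all simple $f'$. If $Y\cap Z_g=\emptyset$, then $W\cap\V_g=\emptyset$.
\end{lemma}

\begin{proof}
Curves with a simple differential form an open substack $\mathcal P$ of the Hodge bundle over $\G_g$, and $V$ defines a morphism from a finite \'etale cover of $\mathcal P$ to $\OG$. So the condition $V\in Y$ is closed on $\mathcal P$. The restriction $\mathcal P|_W$ is irreducible. If the condition failed somewhere on it, it would fail at the generic point of some arc through $(X,f)$. This proves the first claim.

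Similarly $\mathcal P|_{\V_g}$ is irreducible, so $V\in Z_g$ at all of its points. If $W\cap\V_g$ is nonempty, then by Lemmas \ref{lem:nodes} and \ref{lem:free} it contains a curve with a simple differential. The corresponding Lagrangian lies in $Y\cap Z_g$.
\end{proof}

\section{Cones and connectedness of \texorpdfstring{$\G_{g,n}$}{G(g,n)}}\label{sec:cones}

In this section we attach a curve to each point of $\OG$ and show that every component of $\G_{g,n}$ contains one of these curves.

\begin{definition}
For $V\in\OG$, let $R_V$ be the graded subring
\[
k\ \oplus\ Vt\ \oplus\ \{y:\textstyle\sum y_i=0\}\,t^2\ \oplus\ \bigoplus_{j\ge3}k^{2g-2}t^j\ \subseteq\ k^{2g-2}[t]=\prod_i k[t_i].
\]
The \textbf{cone} $X_V$ is the completion of $\Spec R_V$ by $2g-2$ smooth points.
\end{definition}

The subspace $R_V$ is closed under multiplication because $V$ is isotropic. Its pieces of degrees $j$ and $2-j$ are orthogonal complements. By Rosenlicht's description of the dualizing module, the latter is therefore free with generator $(dt_i/t_i^3)_i$. Hence the $X_V$ form a flat family of Gorenstein curves of genus $g$ over all of $\OG$, and $\omega$ has degree one on each of their components.

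\begin{proposition}\label{prop:degenerate}
Let $X$ be a Gorenstein curve with $\omega_X$ ample, and let $f$ be a simple differential. There is a flat family over $\mathbb A^1$ with nonzero fibers $X$ and zero fiber $X_{V(X,f)}$, in which every point of $X$ where $f\neq0$ specializes to the vertex.
\end{proposition}

\begin{proof}
Let $A=\bigoplus_{j\ge0}H^0(\omega_X^j)$. Ampleness gives $H^1(\omega_X^j)=0$ for $j\ge2$. So evaluation at the zeros of $f$ is surjective in degrees $j\ge3$. In degree $2$ its image is a hyperplane, which is $\sum y_i=0$ by the residue theorem. Thus $A/fA=R_V$ for $V=V(X,f)$.

Consider $\Proj A[x,\pi]/(f-\pi x)$ over $\Spec k[\pi]$, where $\deg x=1$. The fibers of this graded ring are $A$ for $\pi\ne0$ and $R_V[x]$ for $\pi=0$. They have the same Hilbert function, so the family is flat. Along the section given by a point $p$ with $f(p)\ne0$, the function $\alpha/x^j$ with $\alpha\in A_j$ takes the value $\pi^j(\alpha/f^j)(p)$. It tends to zero if $j>0$.
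\end{proof}

\begin{theorem}\label{thm:connected}
Some irreducible component of $\G_{g,n}$ meets every other one. The open substack $\G^{\log}_{g,n}$ is dense and connected.
\end{theorem}

\begin{proof}
Placing all markings at the vertex of $X_V$ gives a morphism $\OG\to\G_{g,n}$. A change of sign does not alter the isomorphism class of $X_V$, so the image is irreducible and lies in some component $\mathcal K$. Let $W$ be any component of $\G_{g,n}$. By flatness, its generic point lies over a generic point $X$ of $\G_g$. By Lemma \ref{lem:ample}, $\omega_X$ is ample and there is a simple differential vanishing at none of the markings. Proposition \ref{prop:degenerate} now shows that $W$ meets $\mathcal K$.

For $n=0$, all the curves just used have ample dualizing sheaf. So the open substack $\G^+\subseteq\G_g$ of such curves is connected. Let $\G^+_n\subseteq\G^{\log}_{g,n}$ be the open substack of curves in $\G^+$ with $n$ distinct smooth markings. It is dense in $\G_{g,n}$ by Lemma \ref{lem:ample}, so it suffices to show that it is connected.

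A connected component of $\G^+_n$ has open image in $\G^+$. This image is also stable under specialization. Indeed, given a family over a discrete valuation ring with markings on the generic fiber, we may extend the ring and move each marking within the smooth locus of its irreducible component so that the markings specialize to distinct smooth points. Hence the image is all of $\G^+$. Every connected component of $\G_n^+$ therefore meets the connected stack $\M_{g,n}$.
\end{proof}

\begin{remark}\label{rmk:literature}
The family in Proposition \ref{prop:degenerate} is Pinkham's ``sweeping out the cone'' \cite[7.6]{Pin74}. Chen and Yu \cite{CY25} use it to attach Gorenstein singularities to differentials with arbitrary zeros. Tasin and Viviani \cite{TV26} treat that construction in greater generality and degenerate any Gorenstein singularity to one with a $\mathbb G_m$-action. What Theorem \ref{thm:connected} adds is that simple differentials suffice on every component, so that all the limits lie in one irreducible family.

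For general $V$ and $g\geq 5$, the curve $X_V$ is the cone over a self-associated set of points \cite{EP00}. Stevens showed that the general such cone is smoothable exactly when $g\le8$ or $g=10$ \cite[Theorem 4.7]{Ste25}. R\'ios Ortiz studies the locus $Z_g$ and shows that for $g\ge12$ its general point determines the curve \cite{RO26}. Non-smoothable curves go back to Mumford \cite{Mum75} and Pinkham \cite{Pin74}, and we follow Pinkham in using the absence of deformations of negative weight. Their arguments, like that of Stevens, show that a dense open subset of a component consists of non-smoothable curves. To our knowledge, no component of $\G_g$ was previously known to consist entirely of them.
\end{remark}

\section{A rigid subset of a cyclic group}\label{sec:additive}

For a subset $S$ of an abelian group, $jS$ denotes the set of sums of $j$ elements of $S$. We set $0S=\{0\}$ and $jS=\emptyset$ for $j<0$. This section is devoted to the following statement.

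\begin{proposition}\label{prop:S}
For each $d_0\ge8$ there is an integer $w$ with the following property. For all sufficiently large $b$ and every prime $e$ with $2^{b-2}<e<2^{b-1}$, there is a set $S\subseteq\ZZ/e$ of size $a=b^w$, containing $0$, such that:
\begin{enumerate}[(i)]
\item $|jS|\ge a^j/(2\cdot j!)$ for $0\le j\le d_0$, and $|S\cap(S-\delta)|<a/2$ for all $\delta\ne0$.
\item There are $s_1,\dots,s_6\in S$ such that, for $l\neq l'$ and $0\le j\le7$, every $\sigma\in jS$ with $\sigma+s_l\in s_{l'}+jS$ lies in $s_{l'}+(j-1)S$.
\item Let $\gamma\in\ZZ/e$. Suppose $c:S\to\CC$ satisfies $c(s)+c(s')=2c(s'')$ whenever $s+s'=2s''$ and $2s''+\gamma\notin2S$. Then $c$ is constant on $\{s\in S: s+\gamma\notin S\}$.
\end{enumerate}
\end{proposition}

We first find a set on which the progressions force a function to be constant. We then pass to a tensor power, so that this survives the loss of the progressions discarded in (iii). Write $\FF=\ZZ/e$.

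\begin{lemma}\label{lem:chain}
There is a set $S_0\subseteq\FF$ of size $b$ such that:
\begin{enumerate}[(a)]
\item a function $c:S_0\to\CC$ with $c(x)+c(y)=2c(z)$ whenever $x+y=2z$ is constant;
\item for each $x\in S_0$ there are $y,z\in S_0\setminus\{x\}$ such that $x+y=z+z$, and these are the only ways of writing $2z$ as a sum of two elements of $S_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e_j=\lfloor e/2^j\rfloor$, so that $e_{b-2}=1$, and let $S_0=\{-1,0,e_1,\dots,e_{b-2}\}$. In $\FF$ we have
\[
1+(-1)=2\cdot0,\qquad e_{j-1}+\epsilon_j=2e_j\quad(2\le j\le b-2),\qquad 0+(-1)=2e_1,
\]
with $\epsilon_j\in\{0,-1\}$. In (a) we may assume $c(0)=0$. The first two kinds of relation give $c(-1)=-c(1)$ and $c(e_j)=e_jc(1)$. The last one gives $e\,c(1)=0$.

Each element of $S_0$ occurs on the left side of one of these relations. As integers, the sums of two elements lie in $[-2,e-1]$, and $e_{j-1}\ge2e_j$. It follows that the displayed sums have no further representations, which gives (b).
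\end{proof}

For $p\in\FF^w$ put $[p]=(1,p_1)\otimes\dots\otimes(1,p_w)\in(\FF^2)^{\otimes w}$. Let $\dist(p,p')$ be the number of coordinates in which $p$ and $p'$ differ. The next lemma is an elementary relative of the splitting theorem of Lovitz and Petrov \cite{LP23}.

\begin{lemma}\label{lem:separate}
For each $m$ there is a number $\Delta$, independent of $w$ and $e$, with the following property. Given $x\in\FF^w$ and an identity $\sum[p]=\sum[p']$ with at most $m$ terms in total, there is a $\nu$ with $1\le\nu\le\Delta$ such that the identity remains true after deleting all terms at distance greater than $\nu$ from $x$.
\end{lemma}

\begin{proof}
Put $\nu_0=1$, $\nu_{l+1}=m(\nu_l+1)$ and $\Delta=\nu_m$. For some $l\le m$, no term has its distance from $x$ in $(\nu_l,\nu_{l+1}]$. Take $\nu=\nu_l$. The retained points agree with $x$ outside a set $I$ of at most $m\nu$ coordinates, and each deleted point differs from $x$ in more than $m$ coordinates outside $I$. Assign to the deleted points $p$ distinct coordinates $i\notin I$ with $p_i\ne x_i$. On each such tensor factor, apply the linear map that fixes $(1,x_i)$ and kills $(1,p_i)$. This fixes the retained terms and kills the others.
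\end{proof}

We call this \textbf{localizing at $x$}. If $e>m$, the two sides retain the same number of terms, as one sees from the first entry of the tensors.

\begin{proof}[Proof of Proposition \ref{prop:S}]
Take $\Delta$ for $m=2d_0$ and put $w=5\Delta+8$. We first prove (i)--(iii) for the subset $\tilde S=\{[p]:p\in S_0^w\}$ of the group $(\FF^2)^{\otimes w}$.

(i) Call points \emph{opposite} if they differ in every coordinate. A sum of $j\le d_0$ pairwise opposite points has no other representation as a sum of $j$ elements of $\tilde S$: localize at each of the points in turn. There are $(b(b-1)\cdots(b-j+1))^w/j!$ such sums, which gives the first claim for large $b$.

Suppose $[p]+\delta=[q]$ and $[p']+\delta=[q']$ with $\delta\neq0$. Then $[q]+[p']=[q']+[p]$, so either $p'=p$ or $p'$ is not opposite to $q$. For fixed $p$ this leaves at most $1+wa/b<a/2$ choices of $p'$.

(ii) Take six pairwise opposite points. Localizing an identity $\sigma+s_l=s_{l'}+\sigma'$ at $s_{l'}$ deletes $s_l$. It therefore rewrites some of the terms of $\sigma$ as a sum of equally many terms, one of which is $s_{l'}$.

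(iii) Call $x\in S_0^w$ \emph{movable} if $[x]+\gamma\in\tilde S$, and \emph{blocked} if $2[x]+\gamma\in2\tilde S$. A \emph{line} is a subset of $S_0^w$ obtained by varying one coordinate. The map $p\mapsto[p]$ is affine on lines, so by Lemma \ref{lem:chain}(a) the function $c$ is constant on every line with no blocked point. We may thus assume that some point $z$ is blocked. We may also assume $\gamma\ne0$, since otherwise all points are movable.

\emph{Step 1: every blocked point is within distance $\Delta$ of a set $C$ of at most three points.} Write $2[z]+\gamma=[u]+[u']$ and put $C=\{z,u,u'\}$. If also $2[z']+\gamma=[v]+[v']$, then
\[
2[z']+[u]+[u']=2[z]+[v]+[v'].
\]
If $z'$ were farther than $\Delta$ from $C$, localizing at $z'$ would give $2[z']=[v]+[v']$, that is, $\gamma=0$.

\smallskip
For $x\in S_0^w$, let $y^{(i)}$ and $z^{(i)}$ be obtained from $x$ by replacing $x_i$ with the elements $y_i$ and $z_i$ given by Lemma \ref{lem:chain}(b). Then $[x]+[y^{(i)}]=2[z^{(i)}]$.

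\emph{Step 2: if $x$ is not movable, then $z^{(i)}$ is blocked for at most $2\Delta+1$ indices $i$.} Suppose there are more. Fix one of them, say $j$, and write $[x]+\gamma+[y^{(j)}]=[u]+[u']$. We can choose another, say $i$, such that each of $u,u'$ lying within distance $\Delta$ of $x$ has $i$th coordinate $x_i$. Write $[x]+\gamma+[y^{(i)}]=[v]+[v']$, so that
\[
[u]+[u']+[y^{(i)}]=[v]+[v']+[y^{(j)}].
\]
Localize at $x$, and apply the functional $(1,t)\mapsto t-x_i$ to the $i$th factor. With hats denoting omission of the $i$th coordinate, we get
\[
(y_i-x_i)[\hat x]=\sum(p_i-x_i)[\hat p],
\]
where $p$ runs over those of $v,v'$ that are retained and have $p_i\neq x_i$. The sum is not empty. If its only term is, say, $v$, then $v=y^{(i)}$ and $[x]+\gamma=[v']$, so $x$ is movable. If it has two terms, then $v_i+v_i'=x_i+y_i$, so $v_i=v_i'=z_i$ by Lemma \ref{lem:chain}(b). Then $[\hat v]+[\hat v']=2[\hat x]$, so $[v]+[v']=2[z^{(i)}]$ and $\gamma=0$. Both cases are contradictions.

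\emph{Step 3.} Fix $o\in S_0^w$ opposite to all points of $C$. We show that $c(x)=c(o)$ for every non-movable $x$, by descending induction on
\[
\Phi(x)=\sum_{p\in C}\min(\dist(x,p),\Delta+2).
\]
Suppose first that $x$ has distance at least $\Delta+2$ from $C$. Change its coordinates to those of $o$ one at a time. The distances to the points of $C$ do not decrease, so by Step 1 the lines used contain no blocked point. Hence $c(x)=c(o)$.

Otherwise, since $w>(2\Delta+1)+3(\Delta+2)$, there is an index $i$ such that $z^{(i)}$ is not blocked and $x_i=p_i$ for every $p\in C$ with $\dist(x,p)\le\Delta+2$. Then $\Phi$ is larger at $y^{(i)}$ and $z^{(i)}$ than at $x$. Neither of these points is movable, as $z^{(i)}$ would then be blocked. So $c(x)=2c(z^{(i)})-c(y^{(i)})=c(o)$.

\smallskip
It remains to pass to $\FF$. For large $b$ we have $a^{2d_0}<e$. A nonzero tensor is killed by a fraction $1/e$ of all linear maps $(\FF^2)^{\otimes w}\to\FF$, so one of these maps is injective on $d_0\tilde S$. Let $S$ be the image of $\tilde S$. Then (i) and (ii) hold for $S$. So does (iii) when $\gamma\in2S-2S$, by lifting $\gamma$ to $2\tilde S-2\tilde S$. For any other $\gamma$ no progression is discarded, and $c$ is constant. Finally, all three properties are invariant under translation of $S$, so we may arrange that $0\in S$.
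\end{proof}

\section{A Gorenstein singularity and its deformations}\label{sec:singularity}

\subsection{Construction}

Fix $S$ as in Proposition \ref{prop:S}, and put
\[
h_j=|jS|,\qquad r=h_8+1,\qquad \rho=h_1+h_2+h_3 .
\]
Then $h_j\le a^j$ and $a^8/(2\cdot8!)\le r\le a^8$. We take $b$ so large that $8a^7\le r\le e$.

For $\sigma\in\ZZ/e$, let $x_\sigma$ be the character $\zeta\mapsto\zeta^\sigma$ of the group $\mu_e\subseteq\CC^*$. Since $e$ is prime, Chebotarev's theorem says that every square submatrix of $(\zeta^\sigma)$ is invertible \cite{SL96}. Equivalently:
\begin{equation}\label{eq:cheb}
\text{a nontrivial linear combination of $m$ characters has fewer than $m$ zeros on $\mu_e$.}
\end{equation}

Let $\Gamma=(\zeta_1,\dots,\zeta_r)$ consist of distinct elements of $\mu_e$, and let $E=\CC^r$ be the algebra of functions on $\Gamma$. Let $P_j\subseteq E$ be the span of the $x_\sigma$ with $\sigma\in jS$. Thus $P_j=0$ for $j<0$, and $\CC=P_0\subseteq P_1\subseteq\cdots$. By \eqref{eq:cheb}, $\dim P_j=h_j$ for $j\le8$, and $P_8$ is the kernel of a functional
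\[
\int y=\sum_i q_iy_i\qquad\text{with all } q_i\ne0 .
\]
Orthogonal complements in $E$ are taken for the form $\int yy'$. Put $L=P_4^\perp$. We have $P_4\subseteq L$ and $P_8^\perp=\CC$.

Consider the graded ring
\[
K=\prod_{i=1}^r\CC[t_i^{\pm1}]\times\prod_{i=1}^r\CC[t_i'^{\,\pm1}],\qquad \deg t_i=1,\quad\deg t_i'=4 .
\]
We refer to the first $r$ factors as the \textbf{main branches} and to the others as the \textbf{auxiliary branches}. An element of $K_j$ is recorded by its coefficients $(y,y')\in E\oplus E$, where $y'=0$ unless $4\mid j$. The functional $(y,y')\mapsto\int y-\int y'$ on $K_8$ defines perfect pairings between $K_j$ and $K_{8-j}$.

\begin{definition}
Let $R=\bigoplus R_j\subseteq K$, where $R_j=0$ for $j<0$,
\[
R_0=\CC\cdot(1,1),\qquad R_j=P_j\oplus0\quad(j=1,2,3),\qquad R_4=\{(y,y')\in L\oplus L: y-y'\in P_4\},
\]
and $R_j$ is the annihilator of $R_{8-j}$ for $j>4$.
\end{definition}

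\begin{lemma}
$R$ is the coordinate ring of a Gorenstein curve singularity of genus $4r+1$. Its dualizing module is generated by $\eta=(q_i\,dt_i/t_i^9,\ -q_i\,dt_i'/t_i'^{\,3})_i$.
\end{lemma}

\begin{proof}
The space $R_4$ is isotropic of dimension $r$, so $R_j$ is the annihilator of $R_{8-j}$ for all $j$. Since $\int P_8=0$, we have $P_j\oplus0\subseteq R_j$ for all $j\ge1$. To see that $R$ is a ring, we must check that the functional on $K_8$ kills $R_iR_jR_l$ when $0\le i\le j\le l$ and $i+j+l=8$. This is clear if $i=0$. Otherwise $j\le3$, and $R_iR_j=P_{i+j}\oplus0\subseteq R_{i+j}$.

The pairing is $(\xi,\xi')\mapsto\sum\Res(\xi\xi'\eta)$, so the dualizing module is $R\eta$. The genus is $\sum_{j\ge1}\dim K_j/R_j=(3r-\rho)+r+\rho+1$.
\end{proof}

\begin{definition}
For $g\ge4r+1$, let $X_\Gamma$ be a curve of genus $g$ with one singular point, formally isomorphic to that of $R$, whose branches lie on $2r$ distinct components. We take one auxiliary component to have geometric genus $g-4r-1$ and all other components to be rational.
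\end{definition}

\subsection{Linear algebra on \texorpdfstring{$\Gamma$}{Gamma}}

We first translate the properties of $S$ into statements about the spaces $P_j$.

\begin{lemma}\label{lem:rigid}
Let $\ell\ge0$. Suppose that elements $v_s\in E$, for $s\in S$, satisfy
\[
x_{s'}v_s+x_sv_{s'}-2x_{s''}v_{s''}\in P_{2-\ell}\qquad\text{whenever } s+s'=2s''.
\]
Then there is a $\theta\in E$ with $v_s-\theta x_s\in P_{1-\ell}$ for all $s$.
\end{lemma}

\begin{proof}
Put $c_s=v_s/x_s$. Then $c_s+c_{s'}-2c_{s''}$ lies in the span of the $x_\gamma$ with $2s''+\gamma\in(2-\ell)S$. Only constant functions respect all progressions in $S$, so each $c_s-c_0$ is a linear combination of these expressions. Hence
\[
c_s=c_0+\sum_{\gamma\in2S-2S}c^\gamma(s)\,x_\gamma .
\]
There are at most $a^4\le r$ characters in this sum, so they are independent in $E$. Thus $c^\gamma$ respects every progression with $2s''+\gamma\notin(2-\ell)S$.

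Suppose that $s+\gamma$ and $s'+\gamma$ do not lie in $(1-\ell)S$. There is a $\tau\in\ell S$ such that neither $s+\gamma+\tau$ nor $s'+\gamma+\tau$ lies in $S$. This is trivial for $\ell=0$. It follows from $|S\cap(S-\delta)|<a/2$ for $\ell=1$, and from $|\ell S|>2a$ for $\ell\ge2$. Proposition \ref{prop:S}(iii), applied to $\gamma+\tau$, gives $c^\gamma(s)=c^\gamma(s')$. Let $\theta^\gamma$ be this common value, or $0$ if there is no such $s$. Then $\theta=c_0+\sum\theta^\gamma x_\gamma$ has the required property.
\end{proof}

Let $\mathbf P=\bigoplus_j\CC[jS]$ be the graded monoid algebra of $S$, so that $\mathbf P_j=P_j$ for $j\le8$. It is a module over a polynomial ring $T$ in six variables, acting as $x_{s_1},\dots,x_{s_6}$.

\begin{lemma}\label{lem:depth}
In degrees at most $7$, the module $\mathbf P$ agrees with a graded free $T$-module. If $j\le4$, $i\ge0$, and $z\in E$ satisfies $zP_i\subseteq P_j$, then $z\in P_{j-i}$.
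\end{lemma}

\begin{proof}
By Proposition \ref{prop:S}(ii), multiplication by $x_{s_l}$ takes the monomial basis of $\mathbf P/(x_{s_1},\dots,x_{s_{l-1}})$ in degree $j\le7$ injectively into the monomial basis in degree $j+1$. So $\mathbf P$ and its minimal free cover have the same Hilbert function in the stated range.

For the second claim it suffices to treat $i=1$ and $j\ge0$. The identity $x_{s_2}(x_{s_1}z)=x_{s_1}(x_{s_2}z)$ in $\mathbf P_{j+1}$ gives $x_{s_1}z\in x_{s_1}P_{j-1}$, and $x_{s_1}$ is a unit of $E$.
\end{proof}

For $I\subseteq\Gamma$, let $L_I$ be the space of elements of $L$ supported in $I$. Call $y\in L$ \textbf{small} if $|\supp y|\le r/4$. By \eqref{eq:cheb}, every set of $h_4+1$ points is the support of an element of $L$. We call these elements \textbf{minimal}. They span $L$.

\begin{lemma}\label{lem:support}
Let $\psi$ assign to each small $y\in L$ an element of $E$ supported in $\supp y$. Suppose $\psi$ is linear on $L_I$ whenever $|I|\le r/4$. Then there is a $\theta\in E$ with $\psi(y)=\theta y$ for all minimal $y$.
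\end{lemma}

\begin{proof}
If $y$ and $y'$ are minimal, then $y_i'y-y_iy'$ is small and vanishes at the $i$th point. So $y_i'\psi(y)_i=y_i\psi(y')_i$.
\end{proof}

\begin{lemma}\label{lem:koszul}
Let $\ell\ge1$, and let $\varphi:L\to E$ be a linear map such that
\[
\int x\,\bigl(y\varphi(y')+y'\varphi(y)\bigr)=0
\]
for all $x\in P_\ell$ and all $y,y'\in L$ with disjoint supports. Then there is a $\theta\in E$ with $\varphi(y)-\theta y\in P_{4-\ell}$ for all $y\in L$.
\end{lemma}

\begin{proof}
Suppose first that $\ell=1$. Let $I,I'\subseteq\Gamma$ be disjoint sets with at least $h_7$ points each. Let $M=\CC^I[t]$, a graded $\mathbf P$-module, and let $Q$ be the cokernel of $\mathbf P\to M$. Thus $Q_j=\CC^I/P_j$, and $Q_4$ is dual to $L_I$. Define $M'$ and $Q'$ in the same way from $I'$.

The map $L_{I'}\to Q_3$ given by $y'\mapsto\varphi(y')|_I$ is an element $c\in Q_3\otimes Q_4'$. Symmetrically we get $c'\in Q_4\otimes Q_3'$. The hypothesis says that $(x\otimes1)c=-(1\otimes x)c'$ for all $x\in P_1$. Hence $(x\otimes x')c=-(1\otimes xx')c'$ is symmetric in $x,x'\in P_1$. In particular, $c$ is killed by the three elements
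\[
\beta_l=x_{s_l}\otimes x_{s_{l+3}}-x_{s_{l+3}}\otimes x_{s_l}\in T\otimes T,\qquad l=1,2,3 .
\]
We claim that $c=0$. For a bigraded $T\otimes T$-module $G$, let $H^i(G)$ be the cohomology of the Koszul complex
\[
G_{3,4}\to G_{4,5}^{\oplus3}\to G_{5,6}^{\oplus3}\to G_{6,7}
\]
of $\beta_1,\beta_2,\beta_3$. By \eqref{eq:cheb}, the following sequence is exact in these four bidegrees:
\[
0\to\mathbf P\otimes\mathbf P\to(\mathbf P\otimes M')\oplus(M\otimes\mathbf P)\to M\otimes M'\to Q\otimes Q'\to0 .
\]
By Lemma \ref{lem:depth} we may compute as if $\mathbf P$ were free over $T$. We obtain three vanishing statements.
\begin{itemize}
\item $H^2(\mathbf P\otimes\mathbf P)=0$, because the $\beta_l$ involve disjoint sets of variables and so form a regular sequence.
\item $H^1(\mathbf P\otimes M')=0$, because the complex is a direct sum over the points of $I'$, and on each summand the $\beta_l$ act as three independent linear forms in $T$. Likewise $H^1(M\otimes\mathbf P)=0$.
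\item $H^0(M\otimes M')=0$, because $\beta_1$ has no zero on $I\times I'$. Indeed, $(\zeta/\zeta')^{s_1-s_4}\ne1$ for $\zeta\ne\zeta'$.
\end{itemize}
It follows that $H^0(Q\otimes Q')=0$, which proves the claim.

Now let $y$ be small. Choose $I'\supseteq\supp y$ with $h_7\le|I'|\le r/4$, and let $I$ be its complement. By the claim, $\varphi(y)$ agrees on $I$ with an element $p(y)\in P_3$. By \eqref{eq:cheb} this element is unique and independent of $I'$. So $\varphi(y)-p(y)$ is supported in $\supp y$. Lemma \ref{lem:support} gives $\varphi(y)=\theta y+p(y)$ for minimal $y$, which settles the case $\ell=1$.

For general $\ell$, this case applies to $\varphi$ and to $x_\sigma\varphi$ for every $\sigma\in(\ell-1)S$. For minimal $y$, it follows that $x_\sigma p(y)$ agrees with an element of $P_3$ outside $\supp y$. The difference involves at most $2h_3$ characters, so it is zero by \eqref{eq:cheb}. Thus $p(y)P_{\ell-1}\subseteq P_3$, and $p(y)\in P_{4-\ell}$ by Lemma \ref{lem:depth}.
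\end{proof}

\subsection{Deformations of negative weight}

For $s\in S$ and $y\in L$, put
\[
\xi_s=(x_s,0)\in R_1,\qquad \chi_y=(y,y)\in R_4 .
\]

\begin{lemma}\label{lem:generate}
The $\xi_s$ and $\chi_y$ generate $R$.
\end{lemma}

\begin{proof}
They generate $R$ in degrees at most $4$. Note that $R_4$ contains both $P_4\oplus0$ and $0\oplus P_4$. By Lemma \ref{lem:depth} and duality, $P_jL=P_{4-j}^\perp$ for all $j\ge0$. This gives $R_5$, $R_6$ and $R_7$, as well as $E\oplus0$ in all degrees above $8$.

In degree $8$ we get $P_0^\perp\oplus P_0^\perp$, and also an element $(y^2,y^2)$ with $\int y^2\ne0$, which exists because $\dim L>r/2$. Together these span $R_8$. In degrees $12,16,\dots$ we get $0\oplus P_4P_4L=0\oplus E$, after multiplying by a power of $\chi_1$.
\end{proof}

We grade the space $T^1(R)$ of first-order deformations so that an element of degree $\nu$ perturbs an equation of degree $j$ by terms of degree $j+\nu$.

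\begin{proposition}\label{prop:T1}
$T^1(R)$ vanishes in negative degrees.
\end{proposition}

\begin{proof}
Since $K=R[\chi_1^{-1}]$ is smooth, there is an exact sequence
\[
\Der(K,K)\to\Der(R,K/R)\to T^1(R)\to0 .
\]
Let $D:R\to K/R$ be a derivation of degree $-\ell<0$. We show that it becomes zero after subtracting vector fields on the branches. Choose representatives in $K$,
\[
D\xi_s=(v_s,d_s),\qquad D\chi_y=(\varphi(y),\psi(y)),
\]
with $\varphi$ and $\psi$ linear.

\emph{Step 1.} If $s+s'=2s''$, then $\xi_s\xi_{s'}=\xi_{s''}^2$. Applying $D$, we see that the $v_s$ satisfy the hypothesis of Lemma \ref{lem:rigid}. After subtracting a vector field on the main branches and changing representatives, we may assume that $v_s=0$ for all $s$. Then $D$ kills every product of two or more of the $\xi_s$, because these vanish on the auxiliary branches.

\emph{Step 2.} If $y,y'\in L$ have disjoint supports, then $\chi_y\chi_{y'}=0$. Therefore
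\begin{equation}\label{eq:disjoint}
\bigl(y\varphi(y')+y'\varphi(y),\ \ y\psi(y')+y'\psi(y)\bigr)\in R_{8-\ell}.
\end{equation}
This element annihilates $P_\ell\oplus0\subseteq R_\ell$. By Lemma \ref{lem:koszul}, we may change representatives so that $\varphi(y)=\theta y$ for some $\theta\in E$.

The first entry of \eqref{eq:disjoint} is now zero. If $4\nmid\ell$, then $\psi=0$ for reasons of degree. If $4\mid\ell$, then $8-\ell\le4$, so the second entry lies in $P_4$. When $y$ and $y'$ are small it has at least $r/2$ zeros, so it vanishes by \eqref{eq:cheb}. Varying $y'$, we see that $\psi(y)$ is supported in $\supp y$. By Lemma \ref{lem:support}, $\psi$ is multiplication by an element of $E$. Subtracting a vector field on the auxiliary branches, which does not affect $D\xi_s$, we arrive at
\[
D\xi_s=(0,d_s),\qquad D\chi_y=(\theta y,0).
\]

\emph{Step 3.} For $u\in P_4$, the element $(0,u)=\chi_u-(u,0)$ of $R_4$ has derivative $(\theta u,0)$, and its product with $\xi_s$ is zero. Hence $(\theta x_su,\ d_su)\in R_{5-\ell}$. Both entries of an element of $R$ of degree at most $4$ lie in $L=P_4^\perp$. So $\theta x_s$ and $d_s$ lie in $P_8^\perp=\CC$. As this holds for every $s$, we conclude that $\theta=0$ and that each $d_s$ is constant.

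\emph{Step 4.} Choose $z\in P_5^\perp$ with support of size $h_5+1$. Then $x_sz\in L$, and $\xi_s\chi_{x_{s'}z}=\xi_{s'}\chi_{x_sz}$. Applying $D$ gives
\[
\bigl(0,\ (d_sx_{s'}-d_{s'}x_s)z\bigr)\in R_{5-\ell}.
\]
The second entry lies in $P_4$ and has small support, so it is zero. Thus $d_sx_{s'}-d_{s'}x_s$ has at least two zeros. Taking $s\ne s'$, we get $d_s=0$ from \eqref{eq:cheb}. By Lemma \ref{lem:generate}, $D=0$.
\end{proof}

\subsection{The Lagrangians of deformations}

Let $A=\CC[[\pi]]$. We give
\[
\widehat K_A=\prod_iA((t_i))\times\prod_iA((t_i'))
\]
the decreasing filtration $F^\bullet$ by degree. Its associated graded ring is $K\otimes A$.

\begin{lemma}\label{lem:structure}
Every deformation $\R$ over $A$ of the completion of $R$ is isomorphic to a subring of $F^0\widehat K_A$ containing $F^9\widehat K_A$ such that, for the induced filtration:
\begin{enumerate}[(i)]
\item $\gr_j\R$ is a direct summand of $K_j\otimes A$ with reduction $R_j$;
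\item $\gr_1\R=P_1\otimes A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R=\CC[\mathbf z]/(G_1,\dots,G_m)$ with weighted homogeneous $G_i$. By Pinkham's theorem \cite[\S2]{Pin74}, $R$ has a $\mathbb G_m$-equivariant formal versal deformation, in which a parameter dual to $T^1(R)_\nu$ has weight $-\nu$. By Proposition \ref{prop:T1}, no parameter has positive weight. Hence $\R=A[[\mathbf z]]/(\tilde G_1,\dots,\tilde G_m)$, where all terms of $\tilde G_i$ have weight at least $\deg G_i$. The homogeneous relations among the $G_i$ lift in the same way.

Let $G_i^0$ be the part of $\tilde G_i$ of weight $\deg G_i$. The lowest parts of the lifted relations show that $A[\mathbf z]/(G^0_1,\dots,G^0_m)$ is flat over $A$, and they generate all relations among the $G_i^0$. So the $\tilde G_i$ form a standard basis. For the weight filtration, $\gr\R=A[\mathbf z]/(G_1^0,\dots,G_m^0)$ is therefore a flat graded deformation of $R$.

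Lift $\chi_1$ to $\chi\in F^4\R$. Multiplication by $\chi$ is a split injection $\gr_j\R\to\gr_{j+4}\R$, and it is bijective for $j\ge9$, since this is true modulo $\pi$. So the filtration extends to $\R[\chi^{-1}]$, and $F^9\R[\chi^{-1}]=F^9\R$. In particular the extended filtration is complete. Its graded pieces are finite free $A$-modules with reductions $K_j$. Lifting the primitive idempotents of $K$, and then the elements $t_i$ and $t_i'$, identifies $\R[\chi^{-1}]$ with $\widehat K_A$. This gives (i).

For (ii), suppose $\gr_1\R$ has a basis of the form $x_s+\pi^lv_s$ with $l\ge1$. If $s+s'=2s''$, then $\gr_2\R$ contains an element congruent to $\pi^l(x_{s'}v_s+x_sv_{s'}-2x_{s''}v_{s''})$ modulo $\pi^{l+1}$. By (i), the reductions of the $v_s$ satisfy the hypothesis of Lemma \ref{lem:rigid} with $\ell=0$. After rescaling the $t_i$ by units congruent to $1$ modulo $\pi^l$ and changing the basis, we may replace $l$ by $l+1$. These rescalings converge, and (ii) holds in the limit.
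\end{proof}

\begin{definition}
Split $k^{2g-2}$ into $r$ blocks of $7$ coordinates and a remaining block. Let $Y_\Gamma\subseteq\OG$ be the set of those $V$ which satisfy the following condition after some permutation of the coordinates. In the $i$th block, for $i=1,\dots,r$, there are an isotropic subspace $N_i$ of dimension $3$ and a vector $v_i\perp N_i$ with $\langle v_i,v_i\rangle=q_i$, such that $V$ contains a subspace of codimension at most $\rho$ in
\begin{equation}\label{eq:U}
\bigoplus_iN_i\ \oplus\ \Bigl\{\sum_iu(\zeta_i)v_i: u\in P_4\Bigr\}.
\end{equation}
\end{definition}

The pairs $(N_i,\ v_i\bmod N_i)$ form a double cover of the variety of maximal isotropic subspaces of $k^7$. They thus range over a projective variety, and $Y_\Gamma$ is closed. It is also symmetric.

\begin{theorem}\label{thm:persist}
Let $W$ be an irreducible component of $\G_g$ through $X_\Gamma$. Then $V(X,f)\in Y_\Gamma$ for every $X\in W$ and every simple $f$. If $Y_\Gamma\cap Z_g=\emptyset$, then $W$ contains no smoothable curve.
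\end{theorem}

\begin{proof}
The curve $X_\Gamma$ has a simple differential by Lemma \ref{lem:free}. By Lemma \ref{lem:criterion}, it is enough to treat the geometric generic fiber $(X,f)$ of a deformation of this pair over $A$.

Let $\R$ be the complete local ring of the total space at the singular point. By Lemma \ref{lem:structure}, its normalization is $F^0\widehat K_A$. So the normalization of the total space is smooth over $A$, and $X$ has $r$ main components $C_i$ with normalization $\PP^1$. We extend scalars to the field of definition $k$ of $X$ without changing notation. A rational differential $\alpha$ with poles only over the singular point is a section of $\omega_X$ if and only if the functional $\xi\mapsto\sum\Res(\xi\alpha)$ kills $\R$.

Since $\R\supseteq F^9\widehat K_A$, the differential $f$ has a pole of order at most $9$ on $C_i$. Its leading coefficients kill $\gr_8\R\supseteq P_8\oplus0$. The coefficient of $dt_i/t_i^9$ is therefore $cq_i$, with $c$ independent of $i$. We have $c\ne0$, because on the special fiber $f$ generates $R\eta$ at the singular point. So $f$ has exactly $7$ zeros on each $C_i$. These zeros define our blocks.

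The differentials on $\PP^1$ with a pole of order at most $5$ at $t_i=0$ and no other pole form a space of dimension $4$. A nonzero one has at most $3$ zeros, so evaluation embeds this space in the $i$th block. If two of them have coefficients $\kappa$ and $\kappa'$ at $dt_i/t_i^5$, the residue theorem gives
\[
\langle\alpha,\alpha'\rangle=-\Res_{t_i=0}(\alpha\alpha'/f)=-\kappa\kappa'/(cq_i).
\]
Let $N_i$ be the subspace where $\kappa=0$, and choose $v_i$ with $\kappa=\sqrt{-c}\,q_i$. Then $N_i$ is isotropic, $v_i\perp N_i$ and $\langle v_i,v_i\rangle=q_i$.

The space \eqref{eq:U} now consists of the differentials $\alpha$ of this kind on the main components, extended by zero, whose leading coefficients are $(q_iu(\zeta_i))_i$ for some $u\in P_4$. Such an $\alpha$ has no residues, so it kills the constants. It also kills $F^4\R$. Indeed, if $\xi\in F^4\R$ has leading term $(y,y')$, then $\sum\Res(\xi\alpha)=\int uy$, and this vanishes because $(uy,0)\in\gr_8\R$ is killed by the leading coefficients of $f$. Since $F^1\R/F^4\R$ has rank $\rho$, at most $\rho$ linear conditions are needed for $\alpha$ to lie in $H^0(\omega_X)$. Thus $V(X,f)\in Y_\Gamma$.
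\end{proof}

\section{The smoothable locus and failure of close connectedness}\label{sec:count}

It remains to find $\Gamma$ with $Y_\Gamma\cap Z_g=\emptyset$. We begin by bounding the Hilbert function $H_{Z_g}$ of $Z_g$ in the Pl\"ucker embedding of the ordinary Grassmannian. We use the following estimate of Aggarwal \cite[Proposition 1.2]{Agg21}: if $n\geq1$ and $d_1+\dots+d_n=3g-3+n$, then
\begin{equation}\label{eq:aggarwal}
\int_{\overline{\M}_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}\ \le\ \Bigl(\frac32\Bigr)^{n-1}\frac{(6g-5+2n)!!}{24^g\,g!\,\prod_i(2d_i+1)!!}.
\end{equation}

\begin{proposition}\label{prop:hilbert}
There is an absolute constant $C$ such that $H_{Z_g}(D)\le(gD)^{Cg}$ for all $g\ge5$ and $D\ge1$.
\end{proposition}

\begin{proof}
Let $\mathcal T\to\overline{\M}_{g,4g}$ be the bundle of lines in the direct sum of the tangent spaces at the markings. It has dimension $m=11g-4$ and trivial generic stabilizer. Recall that the classes $\psi_i$ and $\lambda$ are nef \cite[Chapter XIV]{ACG11}. Hence $\vartheta=c_1(\OO_{\mathcal T}(1))$ is nef. The number $\vartheta^m$ is the sum of all the integrals \eqref{eq:aggarwal} with $n=4g$. There are at most $2^{11g}$ of them, so $\vartheta^m\le g^{O(g)}$.

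Evaluating differentials on tangent vectors maps the Hodge bundle to $\OO_{\mathcal T}(1)^{\oplus4g}$. This map is injective over smooth curves. Its maximal minors are sections of a line bundle of class $g\vartheta-\lambda$, and they define a rational map $\mathcal T\dashrightarrow\mathrm{Gr}(g,4g)$. Let $\Sigma$ be the closure of the image.

This map is generically injective. A point of the image determines $4g$ points of a canonical curve up to projective equivalence. Since $4g>4g-4$, every quadric through these points contains the curve, and a general canonical curve of genus $g\ge5$ is cut out by quadrics by Petri's theorem. This recovers the pointed curve, and then the tangent vectors up to a common scalar.

On a blowup of $\mathcal T$ resolving the map, the hyperplane class $h$ of $\Sigma$ is nef, and $g\vartheta-h$ is the sum of $\lambda$ and an effective divisor. Therefore
\[
(g\vartheta)^m-h^m=\sum_{i=0}^{m-1}(g\vartheta)^ih^{m-1-i}(g\vartheta-h)\ge0,
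\]
and $\deg\Sigma\le g^{O(g)}$. The $D$th Veronese image of $\Sigma$ is irreducible of degree $D^m\deg\Sigma$, and this degree exceeds its codimension in its linear span. So $H_\Sigma(D)\le D^m\deg\Sigma+m\le(gD)^{O(g)}$.

Finally, given a smooth curve with a simple differential $f$, take its zeros as the first $2g-2$ markings. For $I\subseteq\{1,\dots,2g-2\}$ of size $g-1$, the minors with columns $I\cup\{2g-1\}$ are the Pl\"ucker coordinates of the Lagrangian of $f$, multiplied by a common nonzero factor. Every homogeneous relation among these coordinates on $\Sigma$ thus holds on $Z_g$. Hence $H_{Z_g}\le H_\Sigma$.
\end{proof}

The next proof compares the dimensions of two spaces spanned by products of matrix entries. Shoup and Smolensky \cite{SS97} introduced this kind of comparison to prove lower bounds for linear circuits.

\begin{proposition}\label{prop:avoid}
There is an absolute constant $d\geq2$ with the following property. Let $S$ be given by Proposition \ref{prop:S} with $d_0=4d$ and $b$ sufficiently large. If $4r+1\le g\le10\cdot8!\cdot r$, then $Y_\Gamma\cap Z_g=\emptyset$ for some $\Gamma$.
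\end{proposition}

\begin{proof}
We choose $d$ at the end. All implied constants below are absolute. Put $H=h_{4d}$. For large $b$ we have $rH\le e$, so there are disjoint sets $\Omega_1,\dots,\Omega_r\subseteq\mu_e$ with $H$ elements each. Suppose that $Y_\Gamma$ meets $Z_g$ for all $H^r$ tuples $\Gamma\in\prod\Omega_i$. For each $\Gamma$ choose a complex point $V$ of the intersection, together with vectors $v_i$ and bases of spaces $N_i$ as in the definition of $Y_\Gamma$. Since $Z_g$ is symmetric, we may assume that no permutation is needed. Write $N=\bigoplus N_i$.

\emph{Step 1: equations for $\Gamma$.} Let
\[
B=\Bigl\{y\in\CC^r:\ \sum y_iv_i\in V+N\Bigr\}.
\]
Since $V$ and $N$ are isotropic and $v_i\perp N$, the space $B$ is isotropic for the form $\sum q_iy_iy_i'$. So $\dim B\le r/2$. Choose $I\subseteq\{1,\dots,r\}$ such that the $v_i$ with $i\in I$ form a basis of the span of all the $v_i$ modulo $V+N$. Then $|I|\ge r/2$, and $B$ is defined by equations
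\[
y_i=\sum_{j\notin I}b_{ij}y_j\qquad(i\in I).
\]

Form the matrix $\mathsf M$ whose rows are the $v_i$, the bases of the $N_i$, and the reduced echelon basis of $V$. The entries of this last basis are, up to sign, ratios of Pl\"ucker coordinates of $V$ to a fixed one. Complete the $v_i$ with $i\in I$ to a basis of the row space, using rows that lie in $V$ or $N$. Choose a nonzero maximal minor $\delta$ of these rows. By Cramer's rule, each $\delta b_{ij}$ is a minor of $\mathsf M$, up to sign.

By the definition of $Y_\Gamma$, the space $B\cap P_4$ has codimension at most $\rho$ in $P_4$. So the matrix with entries $\zeta_i^\sigma-\sum_jb_{ij}\zeta_j^\sigma$, for $i\in I$ and $\sigma\in4S$, has rank at most $\rho$. Choose a set $J\subseteq4S$ of $\rho$ columns spanning its column space. There are then numbers $c_{\sigma\tau}$ such that
\begin{equation}\label{eq:lowrank}
\zeta_i^\sigma=\sum_{j\notin I}b_{ij}\zeta_j^\sigma+\sum_{\tau\in J}c_{\sigma\tau}\Bigl(\zeta_i^\tau-\sum_{j\notin I}b_{ij}\zeta_j^\tau\Bigr)\qquad(i\in I,\ \sigma\in4S).
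\end{equation}

\emph{Step 2: fixing the discrete choices.} The matrix $\mathsf M$ has at most $2g$ rows and at most $2g$ columns. So there are $2^{O(r)}$ possibilities for the pivot columns of $V$, the set $I$, the rows and columns of $\delta$, and the set $J$. By the pigeonhole principle, there is a set $\mathcal B$ of tuples that share all these choices, share the coordinates $\zeta_j$ for $j\notin I$, and satisfy
\begin{equation}\label{eq:lower}
|\mathcal B|\ge2^{-O(r)}H^{|I|}.
\end{equation}
We regard $\delta$, the entries of $\mathsf M$, the $c_{\sigma\tau}$ and the $\zeta_i$ as functions on $\mathcal B$.

\emph{Step 3: counting functions on $\mathcal B$.} By \eqref{eq:cheb}, the characters indexed by $4dS$ span all functions on each $\Omega_i$. Since $\delta$ has no zero on $\mathcal B$, the functions
\[
\prod_{i\in I}\delta^d\zeta_i^{\sigma_i}\qquad(\sigma_i\in4dS)
\]
span a space of dimension $|\mathcal B|$. Write each $\sigma_i$ as a sum of $d$ elements of $4S$ and substitute \eqref{eq:lowrank}. The $\zeta_j$ with $j\notin I$ are constants. With $D=2gdr$, each of our functions becomes a linear combination of products of three factors:
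\begin{itemize}
\item a polynomial of degree at most $D$ in the Pl\"ucker ratios of $V$. These span a space of dimension at most $H_{Z_g}(D)\le(dr)^{O(r)}$, by Proposition \ref{prop:hilbert}.
\item a monomial of degree at most $D$ in the $28r$ coordinates of the $v_i$ and of the bases of the $N_i$, and in the $h_4\rho\le r$ numbers $c_{\sigma\tau}$. There are at most $(dr)^{O(r)}$ of these.
\item a product, over $i\in I$, of monomials of degree at most $d$ in the $\zeta_i^\tau$ with $\tau\in J$. There are at most $(\rho+1)^{d|I|}$ of these.
\end{itemize}
Hence $|\mathcal B|\le(dr)^{O(r)}(\rho+1)^{d|I|}$. Compare this with \eqref{eq:lower} and take $|I|$th roots. Since $|I|\ge r/2$, we get $H\le(dr)^{C_1}(\rho+1)^d$ for an absolute constant $C_1$. By Proposition \ref{prop:S}(i) and the bounds $r\le a^8$ and $\rho+1\le4a^3$,
\[
\frac{a^{4d}}{2\cdot(4d)!}\le(da^8)^{C_1}(4a^3)^d .
\]
Fix $d\geq 2$ with $d>8C_1$. This determines $w$, and the inequality fails once $a=b^w$ is large.
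\end{proof}

We can now finish the proof of Theorem \ref{thm:B}.

\begin{theorem}\label{thm:notclose}
There is a $g_0$ such that, for all $g\ge g_0$ and $n\ge0$, each of the stacks $\G_{g,n}$ and $\G^{\log}_{g,n}$ has an irreducible component that contains no smoothable curve.
\end{theorem}

\begin{proof}
Fix $d$ as in Proposition \ref{prop:avoid}, and let $w$ be given by Proposition \ref{prop:S} for $d_0=4d$. Given a large $g$, let $b$ be the largest integer with $4b^{8w}+1\le g$. By Bertrand's postulate there is a prime $e$ between $2^{b-2}$ and $2^{b-1}$, and we obtain a set $S$ of size $a=b^w$. For $g$ large enough,
\[
4r+1\le4a^8+1\le g\le4(b+1)^{8w}\le5a^8\le10\cdot8!\cdot r .
\]
By Proposition \ref{prop:avoid} there is a $\Gamma$ with $Y_\Gamma\cap Z_g=\emptyset$. By Theorem \ref{thm:persist}, any irreducible component $W$ of $\G_g$ through $X_\Gamma$ is disjoint from $\V_g$.

Take an irreducible component of $\G_{g,n}$ containing a point over the generic point of $W$. It maps into $W$, so it is disjoint from $\V_{g,n}$. Since $\G^{\log}_{g,n}$ is open and dense by Theorem \ref{thm:connected}, the intersection of this component with $\G^{\log}_{g,n}$ is an irreducible component of $\G^{\log}_{g,n}$ with the same property.
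\end{proof}

\end{document}
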